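\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\title{The Safe Coalition Problem is EXPSPACE-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Verification by model checking}
\keywords{parameterised systems, concurrent games, strategy synthesis, cut-offs}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NEXPTIME}{\textsf{NEXPTIME}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\SafeCoal}{\textsc{SafeCoalition}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\vroot}{\mathit{root}}
\newcommand{\vcell}{\mathit{cell}}
\newcommand{\vok}{\mathit{ok}}
\newcommand{\vbad}{\mathit{bad}}
\newcommand{\vcheck}{\mathit{check}}
\newcommand{\rt}[2]{\langle #1,#2\rangle}
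\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}

\begin{document}
\maketitle

\begin{abstract}
Concurrent parameterised games model agents that have to cooperate without
knowing how many they are. The \emph{safe coalition problem} asks whether the
agents have a joint strategy that keeps the play safe for every number of
participants. Bertrand, Bouyer and Majumdar (FSTTCS 2020) showed that the
problem is \PSPACE-hard and belongs to \EXPSPACE, and left its exact complexity
open.

We prove that it is \EXPSPACE-complete. The lower bound holds for deterministic
arenas, and also for arenas of out-degree two, in both cases without cycles
outside the sinks and with only two actions. It adapts the marking technique
developed by Czerner et al.\ for regular abstraction frameworks, with histories
of the game in the role of inductive constraints. As a consequence, a coalition
can be safe up to a doubly exponential number of agents and still lose, and
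winning strategies can require a doubly exponential period.

The two restrictions cannot be combined, unless $\NEXPTIME=\EXPSPACE$. We show
that deterministic arenas of bounded out-degree have singly exponential
cut-offs, and that for them the problem is \NEXPTIME-complete.
\end{abstract}

\section{Introduction}

Concurrent parameterised games~\cite{BBM19,BBM20} describe systems in which an
unknown number of agents act simultaneously. The agents move a token through a
finite graph, called the arena, whose edges carry regular languages. In each
round every agent picks an action, the actions are concatenated in the order of
the agents' identifiers, and the token follows an edge whose language contains
the resulting word. An agent knows its identifier and sees the vertices visited
so far, but it is told neither the number of agents nor their actions. The basic
synthesis question for this model is the \emph{safe coalition problem}: can the
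agents agree on a strategy that avoids the unsafe vertices, however many of them
take part?

Bertrand, Bouyer and Majumdar proved that the question is
decidable~\cite{BBM20}. They unfold the arena into a tree of exponential size,
attach finite automata to its nodes, and run all these automata in parallel.
This gives an \EXPSPACE\ algorithm. Their lower bound is \PSPACE-hardness, and
to our knowledge neither bound has been improved since.

A gap of the same shape was closed by Czerner, Esparza, Krasotin and Welzel-Mohr
for the safety problem of regular abstraction frameworks~\cite{CEKW24}. They pin
down the run of a Turing machine with exponential space by intersecting many
weak constraints. Each constraint looks after positions of the run that lie $m$
apart, where $m$ is the product of the first $n$ primes. Since a small automaton
cannot measure this distance, the positions are \emph{marked}, and the marks are
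validated one prime at a time. Our first contribution carries this idea over to
games, and shows that the safe coalition problem is \EXPSPACE-complete. The
number of agents takes the place of the position in the run, and histories take
the place of constraints. The new difficulty is that a history cannot receive
information along the play, because any such information would turn it into a
different history. We pass the information through the number of agents instead.

Our second contribution concerns the size of the objects involved. We construct
games in which the coalition is safe for up to doubly exponentially many agents
but not for all numbers, and games in which every winning strategy has a doubly
exponential period. So the doubly exponential automaton of~\cite{BBM20} reflects
a real feature of these games.

Our third contribution locates the source of the hardness. The reduction works
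for deterministic arenas, and it works for arenas of out-degree two. We prove
that if an arena is deterministic \emph{and} has bounded out-degree, then
exponentially many agents suffice to decide the game, and the problem becomes
\NEXPTIME-complete. This gives the following classification.

\begin{center}
\begin{tabular}{l|cc}
 & out-degree $\le d$, for fixed $d\ge2$ & unbounded out-degree\\ \hline
deterministic arenas & \NEXPTIME-complete & \EXPSPACE-complete\\
arbitrary arenas & \EXPSPACE-complete & \EXPSPACE-complete
\end{tabular}
\end{center}

\subparagraph*{Related work.}
The problem, its \EXPSPACE\ upper bound and the tree unfolding are due
to~\cite{BBM20}; we recall them in Section~\ref{sec:problem}. The model was
introduced in~\cite{BBM19} for a different question, in which one agent plays
against all the others. That question is \PSPACE-complete, and antichain
algorithms for it are given in~\cite{BBS25}. Bertrand, Bouyer, Lapointe and
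Mascle study coalitions with reachability objectives in repeated games, which
correspond to certain arenas with three vertices~\cite{BBLM25}. These works do
not address the gap for safety.

Encoding data by residues modulo small primes goes back at least to Stockmeyer
and Meyer~\cite{SM73}, and residues of the number of agents already appear in
the \PSPACE\ lower bounds of~\cite{BBM19,BBM20}. From~\cite{CEKW24} we take the
encoding of the run, its division among exponentially many independent checks,
and the use of marks validated prime by prime. Our \NEXPTIME\ upper bound relies
on the eventual periodicity of walk lengths in a graph, a classical fact in the
theory of unary automata~\cite{Chrobak86}.

\section{Preliminaries and parameterised games}

\subparagraph*{Words and automata.}
We write $w[k]$ for the prefix of length $k$ of a finite or infinite word $w$.
All deterministic finite automata (DFAs) are complete. A \emph{walk} in a DFA is
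a sequence of states in which every state leads to the next one under some
letter, and its \emph{length} is its number of steps. A \emph{component} of a
DFA is a strongly connected component of its transition graph.

\subparagraph*{Residues.}
Let $p_1<p_2<\cdots$ be the primes. The value of $p_n$ is polynomial in $n$,
whereas $m=p_1\cdots p_n$ is at least $2^n$. By the Chinese remainder theorem,
$a\mapsto(a\bmod p_1,\dots,a\bmod p_n)$ is a bijection from $\Int_m$ to
$\Int_{p_1}\times\cdots\times\Int_{p_n}$.

\subsection{Parameterised games}

The definitions of this section are those of~\cite{BBM20}.

\begin{definition}
An \emph{arena} is a triple $(V,\Sigma,\Delta)$, where $V$ is a finite set of
\emph{vertices}, $\Sigma$ is a finite set of \emph{actions}, and $\Delta$
assigns to each pair of vertices a regular language
$\Delta(v,v')\subseteq\Sigma^+$, such that $\bigcup_{v'}\Delta(v,v')=\Sigma^+$
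for every $v$. A \emph{game} consists of an arena, an initial vertex $v_0$, and
a set of \emph{safe} vertices.
\end{definition}

A pair $(v,v')$ is an \emph{edge} if $\Delta(v,v')\neq\emptyset$. The
\emph{out-degree} of the arena is the largest number of edges leaving a vertex.
The arena is \emph{deterministic} if the languages of the edges leaving any one
vertex are pairwise disjoint. A \emph{sink} is a vertex whose only outgoing edge
is a loop, and we call the arena \emph{acyclic} if these loops are its only
cycles.

A \emph{history} is a finite path starting in $v_0$. A \emph{strategy} $\sigma$
assigns to every history $h$ an infinite word $\sigma(h)\in\Sigma^\omega$, whose
$i$-th letter is the action of agent $i$ after $h$. If there are $k$ agents,
then the word played after $h$ is $\sigma(h)[k]$. Accordingly, a history
$v_0\cdots v_t$ is \emph{$k$-consistent} with $\sigma$ if
\[
\sigma(v_0\cdots v_i)[k]\in\Delta(v_i,v_{i+1})\qquad\text{for all } 0\le i<t.
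\]
The strategy is \emph{$k$-safe} if all $k$-consistent histories contain only
safe vertices, and it is \emph{winning} if it is $k$-safe for every $k\ge1$. In
particular, nondeterminism is resolved against the coalition.

\begin{example}\label{ex:parity}
Let $\Sigma=\{a,b\}$. From $v_0$, words of even length lead to $v_1$ and words
of odd length to $v_2$. From $v_1$ and $v_2$ all words lead to $u$. From $u$,
the words that end in $a$ and do not contain $aa$ lead to a safe sink, and all
others to the only unsafe vertex. The coalition wins by playing $(ba)^\omega$
after $v_0v_1u$ and $(ab)^\omega$ after $v_0v_2u$. No single word serves both
histories, since it would have to begin with $aa$.
\end{example}

\section{The safe coalition problem}\label{sec:problem}

We study the problem \SafeCoal:
\begin{center}
\begin{tabular}{ll}
Given: & a game, with one DFA for the language of each edge.\\[1mm]
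Decide: & is there a winning strategy?
\end{tabular}
\end{center}
We assume throughout that $v_0$ is safe, since otherwise the answer is trivially
negative. Besides the complexity of the problem, we are interested in the number
of agents one has to examine.

\begin{definition}
A number $K$ is a \emph{cut-off} of a game if the existence of a strategy that
is $k$-safe for all $k\le K$ implies the existence of a winning strategy.
\end{definition}

\begin{example}\label{ex:chain}
Take vertices $v_0,\dots,v_n$ and a safe sink, and let $v_n$ be an unsafe sink.
From $v_{j-1}$ the play moves to $v_j$ if the number of agents is divisible by
$p_j$, and to the safe sink otherwise. The arena is deterministic and has
out-degree two. Every strategy is $k$-safe exactly when $p_1\cdots p_n$ does not
divide $k$, and so every cut-off is at least $2^n$.
\end{example}

\subsection{\SafeCoal\ is in \EXPSPACE}

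We summarise the upper bound of~\cite{BBM20} in the form needed in
Section~\ref{sec:det}. A history is \emph{simple} if its vertices are safe and
pairwise distinct. There are at most $|V|^{|V|}$ simple histories. A
\emph{table} $\tau$ assigns an infinite word to each of them. A simple history
$v_0\cdots v_t$ is \emph{active at $k$} if
$\tau(v_0\cdots v_i)[k]\in\Delta(v_i,v_{i+1})$ for all $i<t$. The table is
\emph{$k$-safe} if $\tau(h)[k]\notin\Delta(v,v')$ whenever $h$ is active at $k$,
$v$ is the last vertex of $h$, and $v'$ is unsafe.

\begin{lemma}[\cite{BBM20}]\label{lem:table}
Let $X$ be a set of positive integers. There is a strategy that is $k$-safe for
all $k\in X$ iff there is a table that is $k$-safe for all $k\in X$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:table}.
\end{proof}

The \emph{local automaton} of a vertex is the product of the DFAs of its
outgoing edges. For a table $\tau$ and a simple history $h$, let $\rho_h(k)$ be
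the state reached on $\tau(h)[k]$ by the local automaton of the last vertex of
$h$.

\begin{theorem}[\cite{BBM20}]\label{thm:upper}
\SafeCoal\ is in \EXPSPACE, and every game has a cut-off that is at most doubly
exponential in its size.
\end{theorem}
\begin{proof}
Whether $\tau$ is $k$-safe depends only on the tuple $(\rho_h(k))_h$, which has
exponentially many bits. Let $K$ exceed the number of such tuples. If $\tau$ is
$k$-safe for all $k\le K$, then two numbers $1\le k_1<k_2\le K$ have the same
tuple. Repeating the letters at positions $k_1+1,\dots,k_2$ forever, in all
words, yields a table that is $k$-safe for all $k$. So $K$ is a cut-off by
Lemma~\ref{lem:table}. A nondeterministic algorithm guesses the words position
by position, storing only the tuple and a counter up to $K$. Savitch's theorem
concludes the proof.
\end{proof}

\section{\SafeCoal\ is \EXPSPACE-hard}\label{sec:hard}

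We reduce from the following \EXPSPACE-complete problem. The input is a
deterministic one-tape Turing machine $\TM$ and a number $n\ge1$ in unary, such
that $\TM$, started on the empty tape, stays within the first $2^n$ tape
squares. The question is whether $\TM$ does \emph{not} accept. We first give a
reduction to deterministic arenas, and then modify it to obtain out-degree two.

\subparagraph*{Turing machine preliminaries.}
Let $m=p_1\cdots p_n$. We encode the run of $\TM$ as in~\cite{CEKW24}. Let
$\Lambda$ consist of the states of $\TM$, its tape symbols, and a separator
$\#$. Let $B$ be the blank, $q_0$ the initial state, and $q_f\neq q_0$ the
accepting state. A configuration is a word $\#\beta q\eta$ of length $m+2$,
where $\beta\eta$ is the content of the first $m$ squares and the head is on the
first letter of $\eta$. Halting configurations are repeated forever.

Write the concatenation of all configurations of the run as
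$x_{-2}x_{-1}x_0x_1\cdots$, and put $x_{-3}=B$. The symbol $x_{j+m+2}$ is
determined by $x_{j-1}x_jx_{j+1}x_{j+2}$. So we can compute in polynomial time a
function $\delta\colon\Lambda^4\to\Lambda$ such that
\begin{equation}\label{eq:run}
\begin{gathered}
x_{-3}x_{-2}x_{-1}=B\,\#\,q_0,\qquad x_i=B\quad(0\le i<m),\\
x_{i+m}=\delta(x_{i-3}x_{i-2}x_{i-1}x_i)\quad(i\ge0).
\end{gathered}
\end{equation}
The machine accepts iff $x_i=q_f$ for some $i\ge0$.

By~\eqref{eq:run}, the run can be produced by a controller that remembers three
symbols and has a memory of $m$ \emph{cells}, all initially containing $B$. In
step $i$ the controller reads $x_i$ from cell $i\bmod m$ and replaces it by
$x_{i+m}$. We call the pair of the symbol read and the symbol written an
\emph{access}.

\subparagraph*{Two obstacles.}
We let the number of agents play the role of time. The controller is the initial
vertex, and the cells are $m$ different histories ending in the same vertex. As
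in Example~\ref{ex:parity}, each of these histories has a word of its own. Two
things stand in the way.
\begin{enumerate}
\item The controller cannot announce its access by choosing a successor, because
different announcements would lead to different histories, and hence to
different cells.
\item A cell cannot count to $m$. Between two genuine accesses it could perform
a spurious one, and so change its content.
\end{enumerate}
For the first obstacle we reserve one number of agents for each step and each
possible access. The controller lets the play reach the cell only for the number
that corresponds to its actual access. For the second, a cell marks the steps in
which it is accessed, and we check separately for each prime $p_j$ that its
marks are congruent modulo $p_j$.

\subparagraph*{Blocks, slots and moves.}
All our reductions use the following conventions. We fix a list
$\Theta=\{\theta_1,\dots,\theta_b\}$ of \emph{slots}. A number $k\ge1$ of agents
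has a unique representation $k=ib+s$ with $i\ge0$ and $1\le s\le b$. We say that
$k$ has \emph{block} $i$ and \emph{slot} $\theta_s$.

Each vertex has a nonempty finite set of \emph{moves}. We take $\Sigma$ as large
as the largest of these sets, and fix for each vertex a surjection from $\Sigma$
onto its moves. The \emph{move in block $l$} of a word is the image of its
letter at position $lb+1$. All other letters are ignored. Thus a strategy
amounts to an arbitrary infinite sequence of moves for each history, and an edge
is specified by a condition on the block $i$, the slot, and the moves in blocks
$0,\dots,i$. Where no moves are mentioned, there is only one.

Every arena has a safe sink $\vok$ and a sink $\vbad$, which is its only unsafe
vertex. The initial vertex is called $\vroot$. Its successors are $\vok$ and the
first vertex of a router.

\subparagraph*{The router.}
An \emph{address map} is a function $f\colon\Nat\times\Theta\to\Int_m$ such
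that, for each $j$, the residue $f(i,\theta)\bmod p_j$ depends only on $\theta$
and $i\bmod p_j$. The \emph{router} for $f$ has vertices $\rt{j}{r}$ for
$1\le j\le n$ and $0\le r<p_j$, and a last vertex $\vcell=\rt{n+1}{0}$. Its
first vertex is $\rt{1}{0}$. In block $i$ and slot $\theta$, the play moves from
$\rt{j}{r}$
\begin{itemize}
\item to $\rt{j+1}{0}$, if $r=p_j-1$ or $f(i,\theta)\equiv r\pmod{p_j}$;
\item to $\rt{j}{r+1}$, otherwise.
\end{itemize}
See Figure~\ref{fig:router}. For $a\in\Int_m$, let $h_a$ be the history from
$\vroot$ to $\vcell$ that leaves column $j$ at $\rt{j}{a\bmod p_j}$, for every
$j$. By the Chinese remainder theorem, $a\mapsto h_a$ is a bijection onto the
histories ending in $\vcell$. We refer to $h_a$ as \emph{cell $a$}. If the root
lets the play enter the router in block $i$ and slot $\theta$, then the play
reaches cell $f(i,\theta)$ and no other cell.

\begin{figure}[t]
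\centering
\begin{tikzpicture}[x=22mm,y=10mm,>=latex,
  vx/.style={draw,rounded corners,inner sep=3pt}]
\node[vx] (r) at (0,0) {$\vroot$};
\node[vx] (ok) at (0,-1) {$\vok$};
\node[vx] (a0) at (1,0) {$\rt{1}{0}$};
\node[vx] (a1) at (1,-1) {$\rt{1}{1}$};
\node[vx] (b0) at (2,0) {$\rt{2}{0}$};
\node[vx] (b1) at (2,-1) {$\rt{2}{1}$};
\node[vx] (b2) at (2,-2) {$\rt{2}{2}$};
\node[vx] (c) at (3.2,0) {$\vcell$};
\draw[->] (r) edge (ok) (r) edge (a0) (a0) edge (a1) (a0) edge (b0)
  (a1) edge (b0) (b0) edge (b1) (b1) edge (b2)
  (b0) edge (c) (b1) edge (c) (b2) edge (c);
\end{tikzpicture}
\caption{The root and the router for $n=2$. The six paths from $\vroot$ to
$\vcell$ are the cells $0,\dots,5$.}
\label{fig:router}
\end{figure}

\subparagraph*{The game $\game_\TM$.}
There is an \emph{access slot} for each element of $\Lambda\times\Lambda$, and
there are \emph{audit slots} $1,\dots,n$. The address map is
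$f(i,\theta)=i\bmod m$.

The moves of $\vroot$ are the symbols of $\Lambda\setminus\{q_f\}$. If it plays
$\xi_0\xi_1\cdots$, and we put $\xi_{-3}\xi_{-2}\xi_{-1}=B\,\#\,q_0$, then its
\emph{access in block $i$} is
\[
\bigl(\xi_i,\ \delta(\xi_{i-3}\xi_{i-2}\xi_{i-1}\xi_i)\bigr).
\]
The play enters the router if the slot is an audit slot or equals the access of
the root in the current block. Otherwise it moves to $\vok$.

The moves of $\vcell$ are the symbols of $\Lambda$ and an idle move $\square$.
Suppose that a cell plays $\mu_0\mu_1\cdots$. Block $i$ is \emph{marked} if
$\mu_i\neq\square$. The \emph{content} of the cell before block $i$ is its move
in the last marked block before $i$, or $B$ if there is none. In a marked block
$i$, the \emph{access} of the cell is the pair consisting of this content and
$\mu_i$. In an unmarked block it has no access. The edges leaving $\vcell$ are
as follows, where $i$ is the current block.
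\begin{itemize}
\item In an access slot $\theta$, the play moves to $\vok$ if the cell has
access $\theta$ in block $i$, and to $\vbad$ otherwise.
\item In audit slot $j$, the play moves to a vertex $\vok_j$ if all marked
blocks $l\le i$ are pairwise congruent modulo $p_j$, and to a vertex $\vbad_j$
otherwise.
\end{itemize}
The only successor of $\vok_j$ is $\vok$, and the only successor of $\vbad_j$ is
$\vbad$. These intermediate vertices give each prime edges of its own, so that
no DFA has to handle two primes. The arena is deterministic and acyclic.

\begin{example}
Let $n=2$, so that $m=6$. Cell $4$ is the history
$\vroot\,\rt{1}{0}\,\rt{2}{0}\,\rt{2}{1}\,\vcell$. The access slots force it to
mark the blocks $4,10,16,\dots$ Suppose that it also marks block $7$, in order
to change its content. Nothing happens in block $7$, since the router leads to
cell $1$. In block $10$ the audit for the prime $3$ succeeds, because
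$4\equiv7\equiv10\pmod3$. The audit for the prime $2$ fails, and the play
reaches $\vbad$.
\end{example}

\subsection{From deterministic arenas to out-degree two}

The vertex $\vcell$ has $2n+2$ successors. To get rid of them we move the audit
to new vertices below the cell. These vertices cannot see which blocks the cell
marked in the past, so a spurious mark has to be caught in the block in which it
occurs. We use nondeterminism to inspect all cells in every block.

\subparagraph*{The game $\game'_\TM$.}
The game has the same access slots as $\game_\TM$, and a single audit slot. The
root is unchanged. The router is unchanged in access slots, while in the audit
slot \emph{all} its edges are enabled. Moves, marks, contents and accesses of a
cell are defined as before. We remove the vertices $\vok_j$ and $\vbad_j$, add
vertices $\vcheck_1,\dots,\vcheck_n$, and put $\vcheck_{n+1}=\vok$.
\begin{itemize}
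\item From $\vcell$ the play moves to $\vok$ if the slot is the access of the
cell in the current block, or if it is the audit slot and the current block is
unmarked. Otherwise it moves to $\vcheck_1$.
\item For $j\le n$, the moves of $\vcheck_j$ are $0,\dots,p_j-1$. From
$\vcheck_j$ the play moves to $\vcheck_{j+1}$ if the slot is the audit slot and
the current block is congruent modulo $p_j$ to the move in block $0$. Otherwise
it moves to $\vbad$.
\end{itemize}
This arena is acyclic and has out-degree two. Below each cell, the coalition
commits to one residue per prime, and every mark of the cell has to match these
residues.

The next two lemmas hold for both games, and are proved in
Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:sound}
In every winning strategy of $\game_\TM$ or $\game'_\TM$, the root plays the
moves $x_0x_1x_2\cdots$. In particular, if there is a winning strategy, then
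$\TM$ does not accept.
\end{lemma}

\begin{lemma}\label{lem:complete}
Let $I\in\Nat\cup\{\infty\}$ be such that $x_i\neq q_f$ for all $0\le i<I$. Then
each of $\game_\TM$ and $\game'_\TM$ has a strategy that is $k$-safe for every
$k$ whose block is smaller than $I$.
\end{lemma}

\begin{theorem}\label{thm:expspace}
\SafeCoal\ is \EXPSPACE-complete. It is \EXPSPACE-hard for deterministic acyclic
arenas with two actions, and also for acyclic arenas of out-degree two with two
actions.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{thm:upper}. By Lemma~\ref{lem:sound}, and by
Lemma~\ref{lem:complete} with $I=\infty$, each of the two games has a winning
strategy iff $\TM$ does not accept. Appendix~\ref{app:hard} verifies that the
games can be constructed in polynomial time, and reduces the number of actions
to two.
\end{proof}

\subsection{Cut-offs and periods}

An infinite word has \emph{eventual period} $P\ge1$ if it is of the form
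$uv^\omega$ with $|v|=P$. The proof of Theorem~\ref{thm:upper} produces winning
strategies whose words have at most doubly exponential eventual periods. Both
this bound and the bound on cut-offs are of the right order.

\begin{corollary}\label{cor:size}
For every $n\ge1$ there are games $\game_1$ and $\game_2$ of size polynomial in
$n$ such that:
\begin{enumerate}
\item every cut-off of $\game_1$ is greater than $2^{2^n}$;
\item $\game_2$ has a winning strategy, and no winning strategy assigns to the
initial vertex a word with an eventual period below $2^{2^n}$.
\end{enumerate}
The arenas can be chosen deterministic, or of out-degree two.
\end{corollary}
\begin{proof}
Take a machine of size polynomial in $n$ that delimits $2^n$ squares and uses
them as a binary counter, within $2^{n+O(1)}$ squares in total. We apply either
of the two constructions to it.

For (1), let the machine accept when the counter overflows. The least $I$ with
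$x_I=q_f$ is at least $2^{2^n}$. By Lemma~\ref{lem:complete} some strategy is
$k$-safe for all $k\le I$, and by Lemma~\ref{lem:sound} none is winning.

For (2), let the counter wrap around forever. There is a winning strategy by
Lemma~\ref{lem:complete}. Suppose that a winning strategy gives the root a word
with eventual period $P$. Then the sequence of its moves has eventual period $P$
as well, and by Lemma~\ref{lem:sound} this sequence is $x_0x_1\cdots$. Shifting
by $P(m+2)$ symbols shows that the sequence of configurations has eventual
period $P$. At least $2^{2^n}$ configurations occur infinitely often, and so
$P\ge2^{2^n}$.
\end{proof}

\section{Deterministic arenas of bounded out-degree}\label{sec:det}

Each of the two games has a way of stopping a cell from cheating between
accesses. In $\game_\TM$ the local automaton of $\vcell$ has exponential size,
and in $\game'_\TM$ all cells are inspected in every block. We now show that
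without either feature the complexity drops.

\subsection{An exponential cut-off}

In a deterministic arena at most $|V|$ simple histories are active at any $k$.
So most histories are inactive for long stretches. During such a stretch a small
local automaton can follow any walk of the right length, and the next lemma says
that for long walks only a residue of the length matters.

\begin{lemma}\label{lem:walk}
Suppose that a DFA with at most $N$ states has a walk of length $L\ge N$ from
$q$ to $q'$. Then it has a walk of length $\ell$ from $q$ to $q'$ for every
$\ell\ge2N^2$ with $\ell\equiv L\pmod{N!}$.
\end{lemma}

This lets us pump a table although its tuple of states does not repeat. It
suffices that the \emph{active} histories and their states repeat over a window
of polynomial length, at a time when no local automaton changes its component.
An exponential number of agents guarantees such a repetition.

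\begin{theorem}\label{thm:cutoff}
A game with a deterministic arena, whose local automata have at most $N$ states,
has the cut-off $K=(Z+1)(Y+1)+W$, where
\[
W=2N^2,\qquad Z=N\,|V|^{|V|},\qquad Y=N!\,(N+1)^{|V|\,W}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:cutoff}, which also proves Lemma~\ref{lem:walk}.
\end{proof}

If the out-degree is bounded by a constant, then $N$ is polynomial in the size
of the game, and $K$ is singly exponential. Example~\ref{ex:chain} shows that an
exponential is necessary. The same bound applies, for any out-degree, if each
vertex comes with a single DFA whose states are labelled by successor vertices.

\subsection{\NEXPTIME-completeness}

A cell that is rarely inspected can still hold a value that never changes. This
is enough to store a tiling of exponential size.

\begin{theorem}\label{thm:nexp}
For every fixed $d\ge2$, \SafeCoal\ is \NEXPTIME-complete on deterministic
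arenas of out-degree at most $d$. It is \NEXPTIME-hard already for acyclic such
arenas with two actions.
\end{theorem}
\begin{proof}
For membership, let $K$ be the cut-off of Theorem~\ref{thm:cutoff}. Guess a word
of length $K$ for each simple history, and check that the resulting table is
$k$-safe for all $k\le K$. This takes exponential time, and it is correct by
Lemma~\ref{lem:table}. For hardness, the router addresses the points of a torus,
each cell chooses a tile, and in every block the root vouches for one point and
two of its neighbours. The details are in Appendix~\ref{app:nexp}.
\end{proof}

\section{Conclusions}

We have shown that the safe coalition problem is \EXPSPACE-complete, which
closes the gap left in~\cite{BBM20}, and that cut-offs and periods of winning
strategies can be doubly exponential. The proof transfers the marking technique
of~\cite{CEKW24} from inductive constraints to the histories of a game. For
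deterministic arenas of bounded out-degree, cut-offs are singly exponential and
the problem is \NEXPTIME-complete.

All our lower bounds use edge languages that count modulo primes. We have not
determined the complexity for star-free edge languages.

\appendix

\section{Strategies and tables}\label{app:table}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
The restriction of a $k$-safe strategy to the simple histories is a $k$-safe
table.

Conversely, let $\tau$ be a table. For a history $h$ with only safe vertices,
define a simple history $e(h)$ with the same last vertex by erasing loops. Put
$e(v_0)=v_0$. Put $e(hv)=e(h)v$ if $v$ does not occur in $e(h)$, and otherwise
let $e(hv)$ be the prefix of $e(h)$ ending in $v$. Let $\sigma(h)=\tau(e(h))$,
and define $\sigma$ arbitrarily on the remaining histories.

Suppose that $\tau$ is $k$-safe. We show by induction that every history $h$
that is $k$-consistent with $\sigma$ has only safe vertices, and that $e(h)$ is
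active at $k$. This is clear for $v_0$. Let $hv'$ be $k$-consistent, and let $v$
be the last vertex of $h$. Then $\tau(e(h))[k]\in\Delta(v,v')$. Since $e(h)$ is
active at $k$ and $\tau$ is $k$-safe, $v'$ is safe. The history $e(hv')$ is
either $e(h)v'$ or a prefix of $e(h)$, and in both cases it is active at $k$.
\end{proof}

\section{\SafeCoal\ is \EXPSPACE-hard}\label{app:hard}

\subparagraph*{Validity of the marks.}
The following lemma is the only part of the soundness proof in which the two
audit mechanisms matter.

\begin{lemma}\label{lem:marks}
Let $\sigma$ be a winning strategy of $\game_\TM$ or $\game'_\TM$, and let
$0\le a<m$. The blocks marked by cell $a$ are exactly the blocks
$i\equiv a\pmod m$. In each of them, cell $a$ and the root have the same access.
\end{lemma}
\begin{proof}
Let $i\equiv a\pmod m$, and let $\theta$ be the access of the root in block $i$.
Consider the number of agents with block $i$ and slot $\theta$. The play enters
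the router and reaches cell $a$. Suppose that the cell does not have access
$\theta$ in block $i$. Then the play moves to $\vbad$, directly in $\game_\TM$
and via $\vcheck_1$ in $\game'_\TM$. Since $\sigma$ is winning, the cell does
have access $\theta$. In particular, it marks block $i$.

Now let $l$ be any block marked by cell $a$. By the Chinese remainder theorem,
it suffices to show $l\equiv a\pmod{p_j}$ for every $j$.

In $\game_\TM$, choose $i\ge l$ with $i\equiv a\pmod m$. In audit slot $j$ of
block $i$ the play reaches cell $a$, and it has to continue to $\vok_j$. Both
$l$ and $i$ are marked, and so $l\equiv i\equiv a\pmod{p_j}$.

In $\game'_\TM$, let $r_j$ be the move in block $0$ that $\sigma$ assigns to the
history $h_a\,\vcheck_1\cdots\vcheck_j$. It does not depend on $l$. Let $k$ be
the number with block $l$ and the audit slot. All edges of the router are
enabled, so $h_a$ is $k$-consistent with $\sigma$. As $l$ is marked, the play
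continues to $\vcheck_1$. To avoid $\vbad$ it has to pass through all the
vertices $\vcheck_j$, and so $l\equiv r_j\pmod{p_j}$ for every $j$. This holds
for every marked block, and block $a$ is marked by the first part of the proof.
Hence $l\equiv r_j\equiv a\pmod{p_j}$.
\end{proof}

\subparagraph*{Soundness and completeness.}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $\xi_0\xi_1\cdots$ be the moves of the root in a winning strategy. We show
$\xi_i=x_i$ by induction on $i$. For $-3\le i<0$ this holds by definition. Let
$i\ge0$ and $a=i\bmod m$. By Lemma~\ref{lem:marks}, the root and cell $a$ have
the same access in block $i$. Comparing first components, $\xi_i$ is the content
of cell $a$ before block $i$.

If $i<m$, then by Lemma~\ref{lem:marks} the cell has marked no earlier block,
and so $\xi_i=B=x_i$. If $i\ge m$, then the last earlier block it has marked is
$i-m$. Its move in that block is the second component of its access there, and
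hence of the access of the root. By the induction hypothesis and~\eqref{eq:run},
\[
\xi_i=\delta(\xi_{i-m-3}\cdots\xi_{i-m})=\delta(x_{i-m-3}\cdots x_{i-m})=x_i .
\]
Finally, $q_f$ is not a move of the root. So no $x_i$ equals $q_f$, and $\TM$
does not accept.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
The root plays $x_i$ in every block $i<I$, and arbitrary moves afterwards. Cell
$a$ plays $x_{i+m}$ in every block $i\equiv a\pmod m$, and $\square$ in all
other blocks. In $\game'_\TM$, the history $h_a\,\vcheck_1\cdots\vcheck_j$
always plays $a\bmod p_j$.

Fix a block $i<I$ and let $a=i\bmod m$. The content of cell $a$ before block $i$
is $B=x_i$ if $i<m$, and $x_{(i-m)+m}=x_i$ otherwise. So its access is
$(x_i,x_{i+m})$, which by~\eqref{eq:run} is also the access of the root.
Therefore, in an access slot, the play reaches $\vok$ either directly from the
root or from cell $a$.

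In audit slot $j$ of $\game_\TM$ the play reaches cell $a$. Its marked blocks
are all congruent modulo $m$, and so the play continues to $\vok_j$ and $\vok$.
In the audit slot of $\game'_\TM$ the play may reach any cell $a'$. If
$a'\neq a$, then this cell does not mark block $i$, and the play moves to
$\vok$. If $a'=a$, then the play passes through all the vertices $\vcheck_j$,
because $i\equiv a\pmod{p_j}$, and again ends in $\vok$.
\end{proof}

\subparagraph*{Size of the games.}
The numbers of vertices, slots and actions are polynomial in $n$ and the size of
$\TM$. Every DFA keeps track of the length of its input modulo $b$. In addition,
it stores the following information.
\begin{itemize}
\item For an edge leaving $\vroot$: the last four symbols $\xi_{i-3}\cdots\xi_i$.
\item For an edge leaving $\rt{j}{r}$: the block modulo $p_j$.
\item For an edge from $\vcell$ to $\vok$, $\vbad$ or $\vcheck_1$: the content
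before the current block, and the current move.
\item For an edge from $\vcell$ to $\vok_j$ or $\vbad_j$: the block modulo
$p_j$, the residue modulo $p_j$ of the first marked block if there is one, and a
bit recording whether a block with another residue has been marked.
\item For an edge leaving $\vcheck_j$: the block modulo $p_j$, and the move in
block $0$.
\end{itemize}
The remaining edges carry $\Sigma^+$. So all DFAs can be constructed in
polynomial time.

\subparagraph*{Two actions.}

\begin{lemma}\label{lem:binary}
Let $\game$ be a game whose initial vertex has an edge to a safe sink $\vok$.
One can construct in polynomial time a game $\hat\game$ with two actions and the
same vertices and edges, which has a winning strategy iff $\game$ has one. If
the arena of $\game$ is deterministic, then so is the arena of $\hat\game$.
\end{lemma}
\begin{proof}
Let $\ell\ge1$ be minimal with $2^\ell\ge|\Sigma|$, and fix a surjection from
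$\{0,1\}^\ell$ onto $\Sigma$. Decode a binary word by cutting it into groups of
$\ell$ bits, dropping an incomplete last group, and applying the surjection to
each group. A binary word of length at least $\ell$ is put on every edge whose
language in $\game$ contains its decoding. Shorter nonempty words are put on the
edge from the initial vertex to $\vok$, and on one fixed outgoing edge of every
other vertex. This preserves the edges and determinism, and multiplies the size
of each DFA by $O(|\Sigma|)$.

Decoding maps the strategies of $\hat\game$ onto those of $\game$. Every
strategy of $\hat\game$ is $k$-safe for $k<\ell$. For $k\ge\ell$, it is $k$-safe
iff its decoding is $\lfloor k/\ell\rfloor$-safe.
\end{proof}

Applying Lemma~\ref{lem:binary} to $\game_\TM$ and $\game'_\TM$ completes the
proof of Theorem~\ref{thm:expspace}.

\section{The exponential cut-off}\label{app:cutoff}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
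Some state $z$ occurs twice within the first $N$ steps of the walk. So there is
a closed walk at $z$ of some length $c$ with $1\le c\le N$. Cut the given walk
into two parts at an occurrence of $z$. If a part has length at least $Nc$, then
it contains the same state at two positions that are congruent modulo $c$, and
we delete the piece between them. Iterating, we obtain a walk from $q$ through
$z$ to $q'$ of length $L'<2Nc\le2N^2$, with $L'\equiv L\pmod c$. Since $c$
divides $N!$, the number $\ell-L'$ is a nonnegative multiple of $c$. Insert
$(\ell-L')/c$ copies of the closed walk at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
By Lemma~\ref{lem:table}, it suffices to turn a table $\tau$ that is $k$-safe
for all $k\le K$ into a table $\tau'$ that is $k$-safe for all $k$. The states
$\rho_h(k)$ and the word ``active'' refer to $\tau$. Let $P=N!$.

\smallskip\noindent\textit{Views.}
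Since the arena is deterministic, the simple histories active at $k$ are the
prefixes of a single one. The \emph{view} $o_k$ is the sequence of the states
$\rho_h(k)$ of these histories $h$, ordered by length. Each of these states
determines the next vertex. So the view determines the active histories, and
whether $\tau$ is $k$-safe. Numbering the states of every local automaton from
$1$ to at most $N$, we see that there are at most $(N+1)^{|V|}$ views.

\smallskip\noindent\textit{Finding a repetition.}
Each walk $\rho_h(0)\rho_h(1)\cdots$ changes its component fewer than $N$ times.
So there are at most $Z$ steps from some $k$ to $k+1$ in which any of the walks
changes its component. Divide the numbers $1,\dots,(Z+1)(Y+1)$ into $Z+1$
intervals of $Y+1$ consecutive numbers. Within one of these intervals no walk
changes its component. The tuple $(k\bmod P,o_k,\dots,o_{k+W-1})$ takes at most
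$Y$ values. So this interval contains numbers $k_1<k_2$ such that, with
$D=k_2-k_1$:
\begin{itemize}
\item[(a)] $D$ is a multiple of $P$;
\item[(b)] $o_{k_1+j}=o_{k_2+j}$ for all $0\le j<W$;
\item[(c)] for every $h$, the states $\rho_h(k_1),\dots,\rho_h(k_2)$ lie in one
component.
\end{itemize}
Define $\varphi(k)=k$ for $k<k_1$. For $k\ge k_1$, let $\varphi(k)$ be the
number in $[k_1,k_2)$ that is congruent to $k$ modulo $D$. We construct, for
each simple history $h$, an infinite walk $\rho'_h$ from the initial state of
its local automaton such that, for all $k\ge1$,
\begin{equation}\label{eq:agree}
\rho'_h(k)=\rho_h(\varphi(k))\quad\text{whenever $h$ is active at $\varphi(k)$.}
\end{equation}

\smallskip\noindent\textit{Constructing the walks.}
If $h$ is not active at any number in $[k_1,k_2)$, then $\rho'_h=\rho_h$
satisfies~\eqref{eq:agree}. Otherwise, let $t$ and $t'$ be the least and the
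greatest number in $[k_1,k_2)$ at which $h$ is active, and let $\ell=t+D-t'$.
Note that $\ell\ge1$. We claim that there is a walk of length $\ell$ from
$\rho_h(t')$ to $\rho_h(t)$.

Suppose first that $\ell<W$. Since $\ell=(t-k_1)+(k_2-t')$, we have $t-k_1<W$,
and (b) gives $o_{t+D}=o_t$. So $h$ is active at $t+D$, and
$\rho_h(t+D)=\rho_h(t)$. The walk $\rho_h(t')\cdots\rho_h(t+D)$ proves the
claim.

Suppose now that $\ell\ge W$. By (c), $\rho_h(t)$ and $\rho_h(t')$ lie in the
same component. This component contains a cycle, because $\rho_h$ stays in it
for $D\ge1$ steps. So there is a walk from $\rho_h(t')$ to $\rho_h(t)$ of some
length $e\ge N$. Preceded by $\rho_h(t)\cdots\rho_h(t')$, it forms a closed walk
at $\rho_h(t)$ of length $c=t'-t+e$. Appending $P-1$ copies of this closed walk
to the walk of length $e$ gives a walk from $\rho_h(t')$ to $\rho_h(t)$ of
length
\[
e+(P-1)c\;\equiv\;e-c\;=\;t-t'\;\equiv\;\ell\pmod P,
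\]
where the last congruence uses (a). Lemma~\ref{lem:walk} now proves the claim.

Let $\rho'_h$ follow $\rho_h$ up to position $t'$, and from there alternate
forever between the walk of the claim and $\rho_h(t)\cdots\rho_h(t')$. These two
pieces have total length $D$. Hence $\rho'_h(k)=\rho_h(k)$ for $k\le t'$, and
$\rho'_h(k+jD)=\rho_h(k)$ for $t\le k\le t'$ and $j\ge0$. By the choice of $t$
and $t'$, this implies~\eqref{eq:agree}.

\smallskip\noindent\textit{The new table.}
Let $\tau'(h)$ be a word labelling $\rho'_h$, and fix $k\ge1$. By
\eqref{eq:agree} and induction on the length of histories, the view of $\tau'$
at $k$ equals $o_{\varphi(k)}$. Since $1\le\varphi(k)\le K$, the table $\tau$ is
$\varphi(k)$-safe. Therefore $\tau'$ is $k$-safe.
\end{proof}

\section{\NEXPTIME-hardness for deterministic arenas of out-degree two}
\label{app:nexp}

\subparagraph*{Tilings.}
A \emph{domino system} consists of a finite set $T$ of tiles and relations
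$\Hor,\Ver\subseteq T\times T$. Let $d_0=(0,0)$, $d_1=(1,0)$ and $d_2=(0,1)$. A
\emph{tiling} of the $s\times t$ torus with initial word
$w=w_0\cdots w_{\ell-1}\in T^*$ is a map $g\colon\Int_s\times\Int_t\to T$ such
that
\[
(g(z),g(z+d_1))\in\Hor,\qquad (g(z),g(z+d_2))\in\Ver,\qquad g(c,0)=w_c
\]
for all points $z$ and all $0\le c<\ell$. We use the following consequence
of~\cite[Theorem~6.1.2]{BGG97}. For every language in \NEXPTIME\ there are a
domino system and a polynomial-time map from inputs to pairs $(w,n)$, with $n$
in unary and $|w|\le2^n$, such that for all $s,t\ge2^n$ the input belongs to the
language iff the $s\times t$ torus has a tiling with initial word $w$.

Call $(y_0,y_1,y_2)\in T^3$ \emph{compatible} if $(y_0,y_1)\in\Hor$ and
$(y_0,y_2)\in\Ver$. We may assume that there is a compatible triple, since
otherwise no torus has a tiling.

\subparagraph*{The game.}
We use the conventions and the router of Section~\ref{sec:hard}, with $2n$
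primes instead of $n$. Let $s=p_1\cdots p_n$ and $t=p_{n+1}\cdots p_{2n}$. We
identify $\Int_{st}$ with $\Int_s\times\Int_t$ by $a\mapsto(a\bmod s,a\bmod t)$.

There is a slot $(e,y)$ for each $e\in\{0,1,2\}$ and $y\in T$, and a slot $c$
for each $0\le c<\ell$. The \emph{tile} of slot $(e,y)$ is $y$, and the tile of
slot $c$ is $w_c$. Define
\[
f(i,(e,y))=(i,i)+d_e,\qquad f(i,c)=(c,0).
\]
Modulo $p_j$, the value of $f$ is $i$, $i+1$, $c$ or $0$, depending only on $j$
and the slot. So $f$ is an address map.

The moves of $\vroot$ are the compatible triples. Let $(y_0,y_1,y_2)$ be its
move in the current block. The play enters the router in the slots $(0,y_0)$,
$(1,y_1)$ and $(2,y_2)$, and in all slots $c$. In the other slots it moves to
$\vok$. The moves of $\vcell$ are the tiles. From $\vcell$ the play moves to
$\vok$ if the move in block $0$ equals the tile of the current slot, and to
$\vbad$ otherwise.

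The arena is deterministic and acyclic, and has out-degree two. Besides the
slot, each DFA stores only one move or the block modulo one prime. So the
construction takes polynomial time.

\subparagraph*{Correctness.}
Let $g$ be a tiling with initial word $w$. Let cell $z$ always play $g(z)$. In
block $i$, let the root play $(g(z),g(z+d_1),g(z+d_2))$ for $z=(i,i)$, which is
a compatible triple. Whenever the play enters the router, it reaches a cell
whose move is the tile of the slot. So this strategy is winning.

Conversely, take a winning strategy, and let $g(z)$ be the move of cell $z$ in
block $0$. The slots $c$ force $g(c,0)=w_c$. Let $z$ be any point. Since $s$ and
$t$ are coprime, there is a block $i$ with $(i,i)=z$. Let $(y_0,y_1,y_2)$ be the
move of the root in this block. In slot $(e,y_e)$ the play reaches cell $z+d_e$,
and so $g(z+d_e)=y_e$ for $e=0,1,2$. As the triple is compatible, both tiling
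conditions hold at $z$. Hence $g$ is a tiling with initial word $w$.

Since $s,t\ge2^n$, the game has a winning strategy iff the input belongs to the
language. Lemma~\ref{lem:binary} reduces the number of actions to two, which
completes the proof of Theorem~\ref{thm:nexp}.

\end{document}
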